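\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ip}[2]{\langle {#1},{#2}\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Time-Optimal Suppression of Frequency Errors in Entangling Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how quickly a spin-dependent force of strength $\Omega$ can entangle two qubits when both the residual motion and the entangling angle must be insensitive to a mode frequency error through order $n$. No pulse shape is faster than $\sqrt{\pi n(n+1)}/\Omega$, and this limit is attained asymptotically whether $\Omega$ bounds the peak or the root-mean-square drive. At fixed root-mean-square drive, a closed-form gate built from four Legendre polynomials is within a factor of $2.22$ of the limit at every order. If only the residual motion is protected, the exponential duration of Walsh modulation can be reduced to an exact minimum that grows as $\sqrt{n}$.
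\end{abstract}
\maketitle

Most entangling operations on trapped ions are driven by spin-dependent forces, following the M{\o}lmer-S{\o}rensen (MS) scheme and its relatives \cite{ms,milburn}. These gates rely on a well calibrated oscillator frequency, and slow drifts of that frequency cause coherent errors that build up over a long circuit. Shaping the force can cancel such errors order by order, but at a given drive strength each additional order lengthens the gate and exposes the qubits to more decoherence. It is therefore important to know how much of this extra time is unavoidable. In this paper, we answer that question for a single oscillator mode and construct gates that reach the limit.

A frequency error $\Delta$ has two effects. It leaves the qubits entangled with the motion, and it changes the entangling angle. Hayes \textit{et al.}\ \cite{hayes} removed the first effect through order $\Delta^n$ by Walsh modulation, with a gate time $2^{n/2}\pi/\Omega$ and an angle error that remains linear in $\Delta$. More flexible phase, frequency and multi-tone modulations followed \cite{green,leung,shapira}, and the most power-efficient way to remove the residual motion was reduced to a numerical eigenvalue problem \cite{blumel,duwe}. The angle is harder to protect because it is quadratic in the drive. Its first-order error has been canceled by balancing several modes \cite{jia,ruzic}. In the work closest to ours, Bl\"umel \textit{et al.}\ \cite{blumel} gave numerical procedures that stabilize it to any order using a different pulse on each ion, along with a lower bound on the power that does not depend on the order. To our knowledge, the cost of protecting the whole gate to order $n$ has not been bounded from above or below as a function of $n$. In this Letter, we prove that the minimum gate time is linear in $n$, find its leading coefficient, and give closed-form pulses that are optimal at first order and nearly optimal at all orders.

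Consider two qubits coupled to one mode by
\begin{equation}
\hat H=\frac12\sum_{j=1}^2\hat\sigma_j\left(u_je^{i\Delta t}\hat a^\dagger+u_j^*e^{-i\Delta t}\hat a\right),
\label{eq:H}
\end{equation}
where $\hat\sigma_j$ is a fixed Pauli operator on qubit $j$ and $\hat a$ is the annihilation operator of the mode. The complex drives $u_j$ are arbitrary functions of the scaled time $x=2t/t_g-1$, where $t_g$ is the gate time. They include the intended detuning, any amplitude or phase modulation, and the sign changes produced by ideal $\pi$ pulses. We write $\ip{u}{v}=\int_{-1}^1dx\,u^*v$ and limit either the root-mean-square (rms) drive, $\|u_j\|^2\le2\Omega^2$, or more strictly the peak drive, $|u_j|\le\Omega$. The standard MS gate then takes a time $\pi/\Omega$. The Magnus expansion ends at second order, and up to a global phase the gate is
\begin{equation}
\hat U=e^{\sum_j\hat\sigma_j(\alpha_j\hat a^\dagger-\alpha_j^*\hat a)}e^{-i\theta\hat\sigma_1\hat\sigma_2}.
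\end{equation}
With $z=\Delta t_g/2$, the displacements and the angle are
\begin{align}
\alpha_j&=-\frac{it_g}{4}e^{iz}\int_{-1}^1dx\,u_j(x)e^{izx},\label{eq:alpha}\\
\theta&=\frac{t_g^2}{16}\,\im\!\!\iint\! dx\,dy\,\mathrm{sgn}(x-y)u_1^*(x)u_2(y)e^{-iz(x-y)}.\label{eq:theta}
\end{align}
For a thermal state with mean excitation $\bar n$, the process infidelity with respect to the maximally entangling gate is, to leading order, $(\theta-\pi/4)^2+(2\bar n+1)\sum_j|\alpha_j|^2$. We say that a gate has order $(n,m)$, with $0\le m\le2n+1$, if $\alpha_j=\mathcal O(\Delta^{n+1})$ and $\theta=\pi/4+\mathcal O(\Delta^{m+1})$. The infidelity is $\mathcal O(\Delta^{2n+2})$ exactly when the gate has order $(n,n)$. The Walsh gates have order $(n,0)$.

These conditions become simple in the orthonormal basis $e_k=(-i)^k\sqrt{k+1/2}\,P_k(x)$, where $P_k$ is a Legendre polynomial. Let $N=n+1$ and let $\mathcal H_N$ be the space spanned by the $e_k$ with $k\ge N$. By (\ref{eq:alpha}), the displacement condition says that $u_j\in\mathcal H_N$. In (\ref{eq:theta}) we may then replace $\mathrm{sgn}$ by $1+\mathrm{sgn}$, since the added term factorizes and is $\mathcal O(z^{2N})$. Expanding the exponential produces powers of $-iV$, where $Vu=\int_{-1}^xdy\,u(y)$. Because $VP_k=(P_{k+1}-P_{k-1})/(2k+1)$ for $k\ge1$, the matrix of $-iV$ differs only in its $(0,0)$ element from the real symmetric matrix
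\begin{equation}
Je_k=c_{k+1}e_{k+1}+c_ke_{k-1},\quad c_k=\frac{1}{\sqrt{4k^2-1}},
\end{equation}
with $c_0=0$. A path that starts and ends in $\mathcal H_N$ needs at least $2N+1$ steps to use that element, so
\begin{equation}
\theta=\frac{t_g^2}{8}\sum_{r=0}^{2n+1}z^r\,\re\ip{u_1}{J^{r+1}u_2}+\mathcal O(z^{2n+2}).
\label{eq:series}
\end{equation}
A gate therefore has order $(n,m)$ if and only if $u_j\in\mathcal H_N$ and
\begin{equation}
\re\ip{u_1}{p(J)u_2}=\frac{2\pi}{t_g^2}\,p'(0)
\label{eq:cond}
\end{equation}
for every real polynomial $p$ of degree at most $m+1$ with $p(0)=0$. Taking $p(J)=J^2$ recovers the known fact that identical drives on one mode cannot reach $m=1$ \cite{shapira,blumel}. In fact, (\ref{eq:series}) and the Cauchy-Schwarz inequality give $d\theta/d\Delta\ge\pi^2/(8\Omega^2t_g)$ for such drives.

Suppose first that $m\le1$. Equation (\ref{eq:cond}) requires $\pi/t_g^2\le\Omega^2\|J_N\|$, where $J_N$ is the block of $J$ on $\mathcal H_N$. This operator is compact since $c_k\to0$. If an eigenvector with eigenvalue $\mu\ne0$ has components $\sqrt{2k+1}\,y_k$, then
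\begin{equation}
y_{k+1}+y_{k-1}=(2k+1)\mu y_k,\qquad y_{N-1}=0.
\label{eq:rec}
\end{equation}
Up to scale, the only decaying solution of the recurrence is the spherical Bessel function $\mathrm j_k(1/\mu)$, so the eigenvalues are the reciprocals of the nonzero roots of $\mathrm j_n$ \cite{ikebe}. Let $\lambda_n=n+\mathcal O(n^{1/3})$ be the first positive root. Choose $u_1$ and $u_2$ to be the even-$k$ and odd-$k$ parts of the eigenvector with $\mu=1/\lambda_n$. The operator $\lambda_nJ_N$ exchanges these parts, so they have equal norms and saturate the bound, while $\ip{u_1}{J^2u_2}=0$ by parity. At fixed rms drive, the minimum time for both order $(n,0)$ and order $(n,1)$ is thus exactly
\begin{equation}
t_g=\sqrt{\pi\lambda_n}/\Omega .
\label{eq:bessel}
\end{equation}
This grows as $\sqrt n$, and first-order protection of the angle costs no additional time. For $n=1$, where $\lambda_1\approx4.493$ solves $\tan\lambda=\lambda$, the Legendre expansion of $e^{-i\lambda_1x}$ gives
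\begin{equation}
u_1=A(\cos\lambda_1x-\cos\lambda_1),\quad u_2=-iA\sin\lambda_1x,
\end{equation}
with $A=\sqrt2\,\Omega/|\sin\lambda_1|$. No gate with an infidelity $\mathcal O(\Delta^4)$ is faster. It takes $1.20$ times as long as the standard gate, whereas the first Walsh gate takes $1.41$ times as long and still has an infidelity of order $\Delta^2$.

Higher orders in the angle do cost time. Let $M$ be whichever of $m$ and $m+1$ is odd. Every gate of order $(n,m)$ obeys
\begin{equation}
t_g\ge\sqrt{\pi M(n+1)}/\Omega .
\label{eq:lower}
\end{equation}
To see this, put $b=N-(M+1)/2\ge0$. A path of at most $M$ steps that starts and ends in $\mathcal H_N$ cannot reach $e_b$, so for $p$ of degree $M$ we may replace $J$ by $J_{b+1}$ in (\ref{eq:cond}). The supplemental material exhibits an odd polynomial of degree $M$ for which
\begin{equation}
|p'(0)|=MN,\qquad \|p(J_{b+1})\|\le1 .
\label{eq:cert}
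\end{equation}
Inserting it in (\ref{eq:cond}) gives $2\pi MN/t_g^2\le\|u_1\|\|u_2\|\le2\Omega^2$, which is (\ref{eq:lower}). The same argument bounds the angle contributed by each mode of a larger crystal. If mode $k$ couples to ion $j$ with weight $\eta_{jk}$ and the gate has order $(n,m)$ in each mode frequency separately, then (\ref{eq:lower}) holds with $\Omega^2$ replaced by $\Omega^2\sum_k|\eta_{1k}\eta_{2k}|$.

A simple pair of pulses comes close to this bound. As in \cite{milburn}, the two qubits push the oscillator along orthogonal quadratures. We let their trajectories be
\begin{equation}
w_1=P_{n+2M}-P_n,\qquad w_2=P_{n+M}-P_{n+3M},
\label{eq:legendre}
\end{equation}
and drive with $u_1=A_1w_1'$ and $u_2=iA_2w_2'$. Both $w_j$ vanish at $x=\pm1$ and are orthogonal to all polynomials of degree below $n$, so an integration by parts shows that $u_j\in\mathcal H_N$. For $1\le r\le M$, the coefficient of $z^r$ in (\ref{eq:series}) vanishes because $\ip{w_1}{J^{r-1}w_2}=0$, the indices in $w_1$ being at least $M$ away from those in $w_2$. The $r=0$ term survives because the indices interlace. The integral $\int_{-1}^1dx\,P_k'P_l$ equals $2$ when $k-l$ is positive and odd and is zero otherwise, so $\ip{u_1}{Ju_2}=2A_1A_2$. Finally, $\|P_k'-P_l'\|^2=k(k+1)-l(l+1)$ when $k-l$ is positive and even. An rms drive $\Omega$ then corresponds to $A_j=\Omega/\sqrt{M(2n+2jM+1)}$, and we obtain a gate of order $(n,M)$ with
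\begin{equation}
\Omega^2t_g^2=\pi M\sqrt{(2n+2M+1)(2n+4M+1)}.
\label{eq:legtime}
\end{equation}
For $m=n$, this time exceeds (\ref{eq:lower}) by a factor less than $24^{1/4}<2.22$ at every order. For $n\ge7$ it is also shorter than the Walsh gate of the same rms drive, which leaves the angle unprotected.

The construction extends to any number of qubits sharing the mode. Number the pairs to be coupled by $q=0,1,\dots$, give pair $q$ the pulses (\ref{eq:legendre}) with $n$ replaced by $n+4qM$, and add the pulses that fall on each qubit. The indices of different pairs are at least $M$ apart and do not interlace, so all cross terms vanish through order $M$. Any fixed set of Ising angles is therefore obtained to order $(n,n)$ in a time $\mathcal O(n/\Omega)$.

The Legendre pulses reach amplitudes of order $n\Omega$ at their ends, and they miss the bound by a constant factor. Our main result is that both shortcomings disappear for suitable pulses at high order. If $n\to\infty$ with $m/n$ tending to any limit strictly between $0$ and $2$, the minimum time for order $(n,m)$ is
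\begin{equation}
t_g=\left[1+o(1)\right]\sqrt{\pi mn}/\Omega
\label{eq:main}
\end{equation}
under either the peak or the rms constraint (proof in the supplemental material). In particular, an infidelity $\mathcal O(\Delta^{2n+2})$ takes a time asymptotic to $\sqrt\pi\,n/\Omega$. The pulses that attain (\ref{eq:main}) are sequences of smooth MS bursts at detunings close to $\delta_0/(2\nu+1)$ for integers $\nu$, where $\delta_0=4mn/(\pi t_g)$. Burst $\nu$ has a relative sign $(-1)^\nu$ between the two ions and occupies a fraction of the gate close to $4/[\pi(2\nu+1)]^2$. A weak polynomial correction then makes the cancellation exact.

High-order flatness is useful only if it extends over a finite range of $\Delta$. For a gate of order $(n,n)$, Taylor's theorem applied to (\ref{eq:alpha}) and (\ref{eq:theta}) gives
\begin{equation}
|\alpha_j|\le\frac{\Omega t_g}{2}\frac{|z|^{N}}{N!},\qquad
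\left|\theta-\frac\pi4\right|\le\frac{\Omega^2t_g^2}{4}\frac{|2z|^{N}}{N!}.
\end{equation}
Since $t_g$ is linear in $N$ and $N!\ge(N/e)^N$, both errors fall exponentially with $\Omega t_g$ throughout a window that does not shrink. The window contains $|\Delta|\le0.2\,\Omega$ for the gates attaining (\ref{eq:main}) and $|\Delta|\le0.09\,\Omega$ for the Legendre gates. With identical drives, by contrast, the slope of the angle error falls no faster than $1/t_g$.

The mathematical tools used here have a long history. The recurrence (\ref{eq:rec}) generates the Lommel polynomials \cite{watson} and is a standard means of computing Bessel zeros \cite{ikebe}, so (\ref{eq:bessel}) can be read as the closed-form, single-mode solution of the eigenvalue problem of \cite{blumel}. Differences of Legendre polynomials are familiar from spectral methods \cite{shen}, and the burst durations above are the weights of the Riesz-Boas formula for the derivative of a band-limited function \cite{boas}. Within quantum control, the step from exponential to linear cost parallels the step from concatenated decoupling to the Uhrig sequence \cite{uhrig}, although the resource there is the number of instantaneous pulses. Minimum times under a bounded drive have been found for low-order protection of finite-dimensional systems \cite{zeng,balada}. Equation (\ref{eq:main}) gives such a limit for an entangling gate at high order.

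We have shown that protecting a spin-dependent force gate through order $n$ takes a time proportional to $\sqrt n$ for the residual motion and to $n$ for the complete operation, and we have found both coefficients. The results are analytic and concern a static frequency error in the model (\ref{eq:H}). They do not cover qubit frequency errors or composite sequences that change the spin axis \cite{jones}, and the constructions assume that other modes can be neglected. The sequence that attains (\ref{eq:main}) converges slowly, so the closed-form pulses are the natural candidates for experiment. The bound (\ref{eq:lower}) holds at every order and can serve as a benchmark for numerically designed gates in larger crystals.

\clearpage
\appendix
\section{Supplemental Material}
Here we construct the polynomial in (\ref{eq:cert}) and then the pulses that attain (\ref{eq:main}). Both arguments use the Lommel polynomials $R_{l,k}(\mu)$. Set $R_{l,k}=0$ for $k\le l$ and $R_{l,l+1}=1$. For larger $k$, let $R_{l,k}$ be the determinant of the tridiagonal matrix with diagonal entries $(2r+1)\mu$, $l<r<k$, and unit off-diagonal entries. It has the degree and parity of $\mu^{k-l-1}$. Expanding along the last or first row gives, for $k>l$,
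\begin{align}
R_{l,k+1}+R_{l,k-1}&=(2k+1)\mu R_{l,k},\label{eq:up}\\
R_{l-1,k}+R_{l+1,k}&=(2l+1)\mu R_{l,k}.\label{eq:down}
\end{align}

To prove (\ref{eq:cert}), write $y_k=R_{b,k}$ and define
\begin{equation}
d_k=(k+1)\mu y_k-y_{k+1}=y_{k-1}-k\mu y_k ,
\label{eq:d}
\end{equation}
where the first form applies for $k\ge b$ and the second for $k>b$. We take $p=d_{b+M}$, which is odd and of degree $M$. At $\mu=0$, (\ref{eq:up}) and its derivative give
\begin{equation*}
y_{b+2r+1}=(-1)^r,\quad y'_{b+2r}=(-1)^{r-1}r(2b+2r+1).
\end{equation*}
With $M=2r+1$, it follows that
\begin{align*}
|p'(0)|&=r(2b+2r+1)+(b+2r+1)\\
&=(2r+1)(b+r+1)=MN.
\end{align*}
For the norm, let $\mu$ be real and consider $E_k=y_k^2+y_{k-1}^2-2k\mu y_ky_{k-1}$ for $k>b$. Completing the square in two ways gives
\begin{equation}
E_k=d_k^2+(1-k^2\mu^2)y_k^2=d_{k-1}^2+(1-k^2\mu^2)y_{k-1}^2 .
\label{eq:energy}
\end{equation}
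Hence $E_{k+1}=E_k-(2k+1)\mu^2y_k^2$. Since $E_{b+1}=1$ and $d_b=-1$, we have
\begin{equation}
|d_k|\le1\quad\text{whenever }k|\mu|\le1 .
\label{eq:dsmall}
\end{equation}
Now let $\mu$ be a nonzero eigenvalue of $J_{b+1}$, so that $y_k\to0$, and let $k>b$ satisfy $k|\mu|>1$. If $|y_k|>|y_{k-1}|$, then $|y_{k+1}|\ge2|y_k|-|y_{k-1}|>|y_k|$, and the sequence would keep growing. Therefore $|y_k|\le|y_{k-1}|$, and (\ref{eq:energy}) gives
\begin{equation*}
d_k^2-d_{k-1}^2=(k^2\mu^2-1)(y_k^2-y_{k-1}^2)\le0.
\end{equation*}
Thus $|d_k|\le1$ for all $k\ge b$ at every nonzero eigenvalue. The only other point in the spectrum of the compact operator $J_{b+1}$ is $0$, where $p$ vanishes. This proves (\ref{eq:cert}).

We now turn to (\ref{eq:main}). In view of (\ref{eq:lower}), it is enough to construct pulses under the peak constraint. Set $\Omega=1$, $D=m+1$ and $\Lambda=D(N+3/2)$, and take $N$ large, so that $D\le2N-2$ and $\Lambda$ is of order $N^2$. The letters $C$ and $c$ denote positive constants independent of $N$, and a quantity is called negligible if it decays faster than every inverse power of $N$. The plan is to expand any polynomial of degree at most $D$ in Lommel polynomials of slow growth, to satisfy (\ref{eq:cond}) on these up to a negligible error, and then to remove that error.

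For the first step, let $p$ be real of degree at most $D$. Put $\Phi_{kl}=\ip{e_k}{p(J)e_l}$, which vanishes for $|k-l|>D$, and
\begin{align*}
\Gamma_{kl}&=\sqrt{(2k+1)(2l+1)}\,R_{l,k},\\
Q_{kl}&=c_{k+1}\Gamma_{k+1,l}-c_{l+1}\Gamma_{k,l+1}\\
&=\sqrt{\tfrac{2l+1}{2k+1}}\,R_{l,k+1}-\sqrt{\tfrac{2k+1}{2l+1}}\,R_{l+1,k}.
\end{align*}
We claim that
\begin{equation}
p=Y_{2N}+Y_{2N+1},\qquad Y_q=\sum_{k+l=q}\Phi_{kl}Q_{kl}.
\label{eq:expand}
\end{equation}
By (\ref{eq:up}) and (\ref{eq:down}), $(J\Gamma)_{kl}=(\Gamma J)_{kl}=\mu\Gamma_{kl}+\delta_{kl}$ for $k,l\ge1$, so also $Q_{kl}=c_l\Gamma_{k,l-1}-c_k\Gamma_{k-1,l}$. For $q\ge2N\ge D+2$, all contributing terms have $k,l\ge1$. Using one form of $Q_{kl}$ in $Y_q$ and the other in $Y_{q+2}$, we find
\begin{align*}
Y_q&=\sum_{k+l=q+1}\Gamma_{kl}\left(c_k\Phi_{k-1,l}-c_l\Phi_{k,l-1}\right),\\
Y_{q+2}&=\sum_{k+l=q+1}\Gamma_{kl}\left(c_{l+1}\Phi_{k,l+1}-c_{k+1}\Phi_{k+1,l}\right).
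\end{align*}
These are equal because $J$ commutes with $p(J)$, so $Y_q$ may be evaluated in the limit $q\to\infty$ at fixed parity. For $p=\mu^r$, only $q$ with the parity of $r$ contributes and $\Phi_{kl}=\mathcal O(q^{-r})$. The coefficient of $\mu^{r'}$ in $Q_{kl}$ is $\mathcal O(q^{r'})$ and vanishes unless $r'\le k-l$. Only the term with $r'=k-l=r$ survives the limit. There $\Phi_{kl}=c_{l+1}\cdots c_k$ is the reciprocal of the leading coefficient of $Q_{kl}$, so the limit is $\mu^r$. Linearity gives (\ref{eq:expand}).

The coefficients in (\ref{eq:expand}) are controlled by the single vector $\Pi p(J)\xi$, where $\xi=e_N+ie_{N+1}$ and $\Pi$ projects onto $\mathcal H_N$. The vectors $\tilde e_k=e_k/\sqrt{2k+1}$ satisfy $\tilde e_{k+1}+\tilde e_{k-1}=(2k+1)J\tilde e_k$. Downward induction from $l=N$ and $l=N-1$, using (\ref{eq:down}), gives
\begin{equation*}
\tilde e_l=R_{l,N+1}(J)\tilde e_N-R_{l,N}(J)\tilde e_{N+1},\qquad l\le N,
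\end{equation*}
and therefore
\begin{align*}
\frac{\Phi_{kl}}{\sqrt{2l+1}}&=\ip{R_{l,N+1}(J)e_k}{p(J)\tilde e_N}\\
&\quad-\ip{R_{l,N}(J)e_k}{p(J)\tilde e_{N+1}}.
\end{align*}
The nonzero terms of (\ref{eq:expand}) have $l\le N$ and $k\ge2N-l$. Both Lommel polynomials above have degree at most $N-l$, so they keep $e_k$ in $\mathcal H_N$ and may be evaluated on $J_N$, whose norm is at most $2c_{N+1}\le1/N$. For real $|\mu|\le1/N$, (\ref{eq:d}) and (\ref{eq:dsmall}) with $b=l$ give $|R_{l,r+1}|\le1+(r+1)|R_{l,r}|/N$ for $r\le N$. Both polynomials are thus bounded by $N+2$ on the spectrum of $J_N$. Since the matrix $p(J)$ is real, $\|\Pi p(J)\xi\|^2=\|\Pi p(J)e_N\|^2+\|\Pi p(J)e_{N+1}\|^2$, and we conclude that
\begin{equation}
|\Phi_{kl}|\le2(N+2)\,\|\Pi p(J)\xi\|
\label{eq:coef}
\end{equation}
for every term that contributes to (\ref{eq:expand}).

Next we bound the growth of any Lommel polynomial $f=\sum_ra_r\mu^r$ that occurs in (\ref{eq:expand}). By (\ref{eq:up}), $f$ is the upper left entry of a product of at most $D$ matrices
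$\left(\begin{smallmatrix}(2r+1)\mu&-1\\1&0\end{smallmatrix}\right)$
with consecutive $r$. The numbers $2r+1$ are at most $4N$, and their sum is at most $(k-l)(k+l+2)\le2\Lambda$. Replacing all entries by their absolute values shows that
\begin{equation}
\textstyle\sum_r|a_r||\mu|^r\le e^{2\Lambda|\mu|}.
\label{eq:crude}
\end{equation}
For a sharper bound, multiply the matrices in adjacent pairs. With $\omega=(2r+2)\mu$, each pair equals
\begin{equation*}
-\begin{pmatrix}1&\omega\\-\omega&1\end{pmatrix}
+\begin{pmatrix}\omega^2-\mu^2&-\mu\\-\mu&0\end{pmatrix}.
\end{equation*}
The first matrix is normal and has norm $\max|1\pm i\omega|\le\exp(|\im\omega|+|\omega|^2/2)$. Each pair therefore has norm at most $\exp(|\im\omega|+|\mu|+CN^2|\mu|^2)$. There are at most $N$ pairs and at most one unpaired factor, so
\begin{equation}
|f(\mu)|\le Ce^{\Lambda|\im\mu|}\quad\text{for }|\mu|\le N^{-3/2}.
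\label{eq:type}
\end{equation}
We will also need the polynomials
\begin{equation*}
f_s(\mu)=(1+s\mu)^{2S}f\!\left(\frac{\mu}{1+s\mu}\right),\qquad S=5N,
\end{equation*}
for real $s$. If $|s|\le\sqrt N$ and $|\mu|\le N^{-3/2}/2$, the prefactor is bounded and the argument of $f$ differs from $\mu$ by at most $N^{-5/2}$. The bound in (\ref{eq:type}) therefore holds for $f_s$ on this smaller disk.

For the second step, we use the Riesz-Boas formula \cite{boas} with a Gaussian convergence factor, a device from sampling theory \cite{qian}. Define
\begin{gather*}
K=\lfloor N^{1/12}\rfloor,\quad L=\Lambda(1+K^{-1/2}),\quad \rho=\pi K/L,\\
\beta=\frac{L-\Lambda}{2\rho},\quad \mu_\nu=\frac{\pi(\nu+1/2)}{L},\quad \tau_\nu=\frac{e^{-\beta\mu_\nu^2}}{(L\mu_\nu)^2},
\end{gather*}
for $-K\le\nu<K$. The weights obey $\sum_\nu\tau_\nu\le1$, because the sum of $(\nu+1/2)^{-2}$ over all integers is $\pi^2$. Integrating around the square with corners $\pm\rho\pm i\rho$, which lies in the smaller disk, gives
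\begin{equation}
f_s'(0)-L\sum_\nu(-1)^\nu\tau_\nu f_s(\mu_\nu)=\oint\frac{d\mu}{2\pi i}\frac{f_s(\mu)e^{-\beta\mu^2}}{\mu^2\cos L\mu}.
\label{eq:riesz}
\end{equation}
On the square, $|\cos L\mu|\ge e^{L|\im\mu|}/4$ and
\begin{equation*}
(L-\Lambda)|\im\mu|+\beta\,\re\mu^2\ge\frac{(L-\Lambda)\rho}{2}\ge\frac{\pi\sqrt K}{4}.
\end{equation*}
The right side of (\ref{eq:riesz}) is thus at most $C\rho^{-1}e^{-\pi\sqrt K/4}$ in magnitude for $|s|\le\sqrt N$, which is negligible.

To turn this formula into a pulse, divide $[-1,1]$ into $K^2+2K$ slots of equal length $\ell$ and assign $B_\nu=\lceil K^2\tau_\nu\rceil$ of them to each $\nu$, leaving any others empty. Let $\chi$ be the convolution of the uniform probability densities on $|x|\le r^{-4/3}/4$ for $r=1,2,\dots$ \cite{ingham}. It is smooth and supported in $[-1,1]$, and its Fourier transform is bounded by $\prod_r\min(1,4r^{4/3}/|s|)\le Ce^{-c|s|^{3/4}}$. With $h=\ell/K$, let the envelope $g$ of a slot be the indicator function of its central part of length $\ell-2h$, convolved with $\chi(x/h)/h$. Then $g$ is supported in the slot, $0\le g\le1$, and $\ell-4h\le\|g\|^2\le\ell$. Its transform $\tilde g(s)=\int dx\,ge^{isx}$ obeys
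\begin{equation}
|\tilde g(s)|\le C\min(1,|s|^{-1})\,e^{-c|hs|^{3/4}},
\label{eq:decay}
\end{equation}
and $|\tilde g|$ is even and the same for all slots. In a slot assigned to $\nu$ we use the burst
\begin{align*}
\varphi&=(i\mu_\nu\partial_x)^S\left[ge^{-ix/\mu_\nu}\right]\\
&=e^{-ix/\mu_\nu}\int\frac{ds}{2\pi}\,\tilde g(s)(1+s\mu_\nu)^Se^{-isx}.
\end{align*}
Being an $S$th derivative of a compactly supported function, $\varphi$ lies in $\mathcal H_S$. Note that $(1+\rho|s|)^{2S}\le\exp(CS|\rho s|^{3/4})$ and $S(\rho/h)^{3/4}=\mathcal O(N^{-1/4})$, so this factor can be absorbed into (\ref{eq:decay}) by reducing $c$. The inequality $|(1+s\mu_\nu)^S-1|\le S\rho|s|(1+\rho|s|)^S$ then gives
\begin{equation*}
|\varphi|\le1+CS\rho/h=1+o(1).
\end{equation*}

Let $U_1$ be the sum of all the bursts, and let $U_2$ be the same sum with each burst multiplied by $(-1)^\nu K^2\tau_\nu/B_\nu$. Both have peak amplitude at most $1+o(1)$. Each application of $J$ to $\varphi$ removes one factor of $i\partial_x$, so $J^r\varphi$ stays in its slot for $r\le D$, and different slots do not interfere. Parseval's theorem gives
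\begin{equation*}
\ip{U_1}{f(J)U_2}=K^2\!\int\!\frac{ds}{2\pi}|\tilde g(s)|^2\sum_\nu(-1)^\nu\tau_\nu f_s(\mu_\nu).
\end{equation*}
By (\ref{eq:crude}), $|f_s(\mu_\nu)|\le e^{2\pi K}(1+\rho|s|)^{2S}$. Since $(h\sqrt N)^{3/4}\ge cK^{9/4}$, (\ref{eq:decay}) makes the range $|s|>\sqrt N$ negligible. In the remaining range we apply (\ref{eq:riesz}) with $f_s'(0)=f'(0)+2Ssf(0)$, and the term odd in $s$ integrates to zero. As $|f'(0)|\le C\Lambda$, restoring the full range again changes the result negligibly. It follows that the defect
\begin{equation*}
\mathcal D(p)=\gamma p'(0)-\re\ip{U_1}{p(J)U_2},\quad \gamma=\frac{K^2\|g\|^2}{L},
\end{equation*}
is uniformly negligible on the Lommel polynomials in (\ref{eq:expand}). Here $\gamma=[2-o(1)]/\Lambda$.

In the last step, we remove the defect. The expansion (\ref{eq:expand}) has $\mathcal O(N)$ terms, so (\ref{eq:coef}) implies
\begin{equation*}
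|\mathcal D(p)|\le\epsilon\,\|\Pi p(J)\xi\|
\end{equation*}
for every real $p$ of degree at most $D$, with a negligible $\epsilon>0$. Thus $\mathcal D$ defines a linear functional of norm at most $\epsilon$ on the real vector space formed by the vectors $\Pi p(J)\xi$, with inner product $\re\ip{\cdot}{\cdot}$. That space contains a vector $v$ with $\|v\|\le\epsilon$ and $\mathcal D(p)=\re\ip{\xi}{p(J)v}$ for all such $p$. We take
\begin{equation*}
u_1=U_1+\sqrt\epsilon\,\xi,\qquad u_2=U_2+v/\sqrt\epsilon ,
\end{equation*}
both of which lie in $\mathcal H_N$. The added terms are polynomials of degree below $3N$ and norm at most $\sqrt{2\epsilon}$. Since $|e_k|\le\sqrt{k+1/2}$, their peak values are at most $CN\sqrt\epsilon$, which is negligible. After $p(J)$ is applied their degrees are still below $S$, so all cross terms with $U_1$ and $U_2$ vanish. Hence $\re\ip{u_1}{p(J)u_2}=\gamma p'(0)$ exactly, which is (\ref{eq:cond}) with $t_g^2=2\pi/\gamma=[1+o(1)]\pi mn$. Rescaling the drives by a factor $1-o(1)$ to enforce $|u_j|\le1$, and $t_g$ by the inverse factor, completes the proof of (\ref{eq:main}).
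\end{document}
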